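\documentclass[prl,twocolumn,amsmath,amssymb,nofootinbib,10pt]{revtex4-2}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\vk}{{\boldsymbol{k}}}
\newcommand{\vK}{{\boldsymbol{K}}}
\newcommand{\vn}{{\boldsymbol{n}}}
\newcommand{\dk}{d\tilde k}
\newcommand{\ms}{{\rm s}}
\newcommand{\mt}{{\rm t}}
\newcommand{\muu}{{\rm u}}
\newcommand{\ws}{\omega_s}
\newcommand{\sw}{\sigma_\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{The vacuum decay of gravitational waves is sharply bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, at order $G^2$, the number of photon pairs created in vacuum by a gravitational wave (GW) of any bandwidth, angular pattern, polarization and quantum state. Only graviton pairs with opposite helicities and angular momentum $J\geq4$ fuse, and a coherent wave is stable at this order if and only if it has a single helicity. We prove an optimal Lorentz-invariant bound on the yield over the whole history of the wave, and find all the coherent states that saturate it: they are quadrupolar bursts built from gravitational hopfions. For a narrow-band wave of frequency $\ws$ and luminosity $L$, we prove that the pair rate is at most $(4\pi/5)G^2L^2\ws$, again with the best constant, and we obtain it in closed form for the waveform of a circular binary. The rate recently derived by Blas and Oller for an isotropic wave follows when the helicity phases are dropped, and is too large by a factor of at least $3/2$. It also acts only for the duration of the burst, so the decay does not accumulate with propagation distance, and the cosmological limits based on such an accumulation do not follow. Their rate for a stochastic background is confirmed and extended to any anisotropy and polarization.
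\end{abstract}

\maketitle

Gravitational waves (GWs) are now observed after travelling cosmological distances \cite{LIGO}, which makes it natural to ask whether they are stable against particle creation. A single plane wave is \cite{Gibbons,Deser,Garriga}, while colliding plane waves are not \cite{Dorca}. For weak fields there are general formulas quadratic in the metric perturbation \cite{Frieman,Birula,Redi,Franchino}. They involve only timelike Fourier components, and hence vanish for a free wave. The first effect for a free wave is quartic in its amplitude, and comes from graviton fusion, $gg\to\gamma\gamma$ \cite{Skobelev}.

Blas and Oller \cite{BO} recently evaluated this process in a coherent state. For $N$ gravitons in an isotropic, unpolarized top-hat profile of frequency $\ws$ and width $\sw\ll\ws$, they found
\begin{equation}\label{BOrate}
\Gamma_{\rm BO}=\frac{3G^2N^2\ws^3\sw^2}{25\pi}.
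\end{equation}
From this rate they obtained a depletion time for the wave and limits on cosmological sources. They left finite bandwidths open. To our knowledge, theirs is the only calculation of the effect for a localized wave.

In this \textit{letter} we solve the problem at the same order for an arbitrary graviton state, and determine the largest yield that a state can have. The solution also corrects Eq.~\eqref{BOrate} and the time for which it applies. We work in the setting of Ref.~\cite{BO}: the GW is an initial state on Minkowski space, the photons start in their vacuum, and we keep the leading order in $G$. This assumes sub-Planckian frequencies and a field that is weak everywhere. Proofs are given in the Supplemental Material (SM), and $c=\hbar=1$.

\vspace{.1cm}
\noindent{\bf Graviton states and the fusion amplitude.}
Let $\hat a_\pm(\vk)$ annihilate a graviton of helicity $\pm2$, normalized to the measure $\dk=d^3k/[(2\pi)^32\omega]$. A coherent state satisfies $\hat a_\pm(\vk)|f\ra=f_\pm(\vk)|f\ra$, and contains on average $N_\pm=\int\dk\,|f_\pm|^2$ gravitons of each helicity. To keep track of polarization phases, we label a null momentum by the spinor
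\begin{equation}\label{spinor}
\lambda=e^{i\alpha}\sqrt{2\omega}\,\big(\cos\tfrac\theta2\,e^{i\phi/2},\ \sin\tfrac\theta2\,e^{-i\phi/2}\big)^T .
\end{equation}
A wave function of helicity $h$ is a function of $\lambda\in\mathbb C^2$ proportional to $e^{2ih\alpha}$. We write $\la ij\ra=\det(\lambda_i,\lambda_j)$ and $[ij]=\la ij\ra^*$, so that $|\la ij\ra|^2=2k_i\cdot k_j$.\footnote{Our $\lambda$ is the conjugate of the more common one, which exchanges the two kinds of brackets. All helicities are physical ones.}

The only nonzero tree amplitude for $gg\to\gamma\gamma$ has incoming gravitons $1,2$ with helicities $+2,-2$, and outgoing photons $3,4$ with helicities $+1,-1$. Up to a constant phase it is \cite{Skobelev,Bending}
\begin{equation}\label{amp}
A=8\pi G\,\frac{\la23\ra^4[13]^2[14]^2}{\ms\,\mt\,\muu},
\end{equation}
with $\ms=(k_1+k_2)^2$, $\mt=(k_1-k_3)^2$ and $\muu=(k_1-k_4)^2$. Its modulus is $8\pi G\,\muu^2/\ms$, or $8\pi G\,\mt^2/\ms$ after exchanging the photons, and these are the expressions used in Ref.~\cite{BO}. They suffice for a cross section. In a coherent wave, however, all graviton pairs with the same total momentum $K=k_1+k_2$ interfere, and the phase of Eq.~\eqref{amp} is needed.

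\vspace{.1cm}
\noindent{\bf Graviton fusion in an arbitrary state.}
The two gravitons carry four units of spin along their collision axis, so their angular momentum in the center-of-mass (CM) frame is $J\geq4$. Let $\psi_J$ be the component of $\psi=f_+(\vk_1)f_-(\vk_2)$ with angular momentum $J$ at fixed $K$. The mean number of photon pairs, equal to the decay probability when small, is (SM~\ref{sm:pw})
\begin{align}
P&=G^2\sum_{J\geq4}c_J^2\int\dk_1\dk_2\;\ms^2\,|\psi_J|^2,\label{pw}\\
c_J^2&=\frac{(J-4)!}{(J+4)!}\,\frac{[D_J+120(-1)^J]^2}{D_J},\label{cJ}
\end{align}
where $D_J=(J-1)J(J+1)(J+2)$. The first values are $c_4^2=1/63$, $c_5^2=1/588$ and $c_6^2=5/4704$. Since $D_J\geq360$, none of them vanishes. Therefore \emph{a coherent wave has $P=0$ if and only if $f_+=0$ or $f_-=0$}, however it is focused.

The sum over $J$ can be done in closed form (SM~\ref{sm:kernel}). For any graviton state, pure or mixed,
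\begin{align}\label{master}
P={}&8\pi G^2\!\int\!\dk_1\dk_2\dk_1'\dk_2'\,(2\pi)^4\delta^{(4)}(K-K')\,\ms^2e^{i\chi}\kappa(y)\nn\\
&\times\big\la\hat a_+^\dagger(\vk_1')\hat a_-^\dagger(\vk_2')\hat a_-(\vk_2)\hat a_+(\vk_1)\big\ra .
\end{align}
Here $K'=k_1'+k_2'$, $y=2k_1\cdot k_2'/\ms\in[0,1]$, $\chi$ is the phase of $(\la21'\ra[12'])^4$, and
\begin{equation}\label{kappa}
\kappa(y)=y^3\int_0^1dz\,\frac{z(1-z)^5+z^5(1-z)}{1-zy}.
\end{equation}
By unitarity, this kernel is the absorptive part of the photon loop in graviton scattering, whose one-loop amplitudes are known \cite{Dunbar,Bern}. We derive the form \eqref{kappa} directly. Its advantage is that the integral increases with $y$ and equals $1/5$ at $y=1$, so that
\begin{equation}\label{kbound}
0\leq\kappa(y)\leq y^3/5,\qquad\kappa(1)=1/5 .
\end{equation}

\vspace{.1cm}
\noindent{\bf Optimal bound on the photon yield.}
The largest coefficient in Eq.~\eqref{pw} is $c_4^2$. Using $\ms^2=4(k_1\cdot k_2)^2$, we obtain for every state
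\begin{equation}\label{bound}
P\leq\frac{4G^2}{63}\big\la\hat Q_+^{\mu\nu}\hat Q_{-\mu\nu}\big\ra,\quad
\hat Q_\pm^{\mu\nu}=\!\int\!\dk\,k^\mu k^\nu\hat a_\pm^\dagger\hat a_\pm .
\end{equation}
Although $P$ counts the pairs created from $t=-\infty$ to $+\infty$, no time appears on the right-hand side. For a coherent wave of energy $E=E_++E_-$ with frequencies below $\omega_{\max}$, the inequality $\ms\leq4\omega_1\omega_2$ gives
\begin{equation}\label{boundE}
P\leq\frac{16}{63}G^2\omega_{\max}^2E_+E_-\leq\frac{4}{63}\,(GE\,\omega_{\max})^2 .
\end{equation}

The constant in Eq.~\eqref{bound} cannot be lowered. A coherent state for which the right-hand side is finite and nonzero saturates the bound \emph{if and only if} (SM~\ref{sm:ext})
\begin{equation}\label{hopf}
f_+=R_+(\lambda)\,e^{-Z\cdot k},\qquad f_-=R_-(\lambda^*)\,e^{-Z\cdot k}.
\end{equation}
Here $R_\pm$ are homogeneous quartic polynomials, and $Z^\mu$ is a complex vector, common to both helicities, whose real part is timelike and future directed. A translation and a boost set $Z=(\tau,\boldsymbol0)$. The extremal waves are then exactly the pure quadrupole ($\ell=2$) bursts with $f_\pm\propto\omega^2e^{-\omega\tau}$. Each helicity component is a combination of the linked solutions known as gravitational hopfions \cite{Hopf1,Hopf2}.

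Equations~\eqref{bound} and \eqref{hopf} are a spin-2 counterpart of the sharp Strichartz inequalities for scalar waves, whose maximizers are pure exponentials \cite{Foschi1,Bez}. We have borrowed from those works the strategy of optimizing at fixed total momentum.

\vspace{.1cm}
\noindent{\bf Narrow-band waves.}
For a long wave train it is convenient to write
\begin{equation}\label{wdef}
f_\pm(\omega,\vn)=\sqrt{2\pi/\omega}\int dt\,e^{i\omega t}\,w_\pm(t,\vn),
\end{equation}
where $\vn$ is the direction of $\vk$. The luminosity at retarded time $t$ is then $dL_\pm=\ws|w_\pm|^2d\Omega/4\pi$. When $\sw/\ws\to0$ with a fixed shape of the profile, Eq.~\eqref{master} becomes $P=\int dt\,\Gamma(t)$, where $\Gamma(t)$ depends only on $w_\pm(t,\vn)$ at the same $t$ (SM~\ref{sm:narrow}). Thus $\Gamma$ is a rate per unit \emph{retarded} time. Each slice of the wave contributes once, regardless of how far it travels.

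From Eq.~\eqref{kbound} we prove that
\begin{align}\label{rate}
\Gamma&\leq\frac{16\pi}{5}G^2\ws\int dL_+(\vn)\,dL_-(\vn')\,\sin^3\frac\vartheta2\nn\\
&\leq\frac{4\pi}{5}G^2L^2\ws ,
\end{align}
where $\vartheta$ is the angle between $\vn$ and $\vn'$, and $L=L_++L_-$. Both constants are optimal. They are approached by two narrow Gaussian beams of equal power and opposite helicities that collide head-on at a common focus.

If the intensity of each helicity is isotropic, $\sin^3(\vartheta/2)$ averages to $2/5$. Then, whatever the phases,
\begin{equation}\label{iso}
\Gamma_{\rm iso}\leq\frac{8\pi}{25}G^2L^2\ws .
\end{equation}
The top-hat state of Ref.~\cite{BO} has
\begin{equation}\label{sinc}
L(t)=\frac{N\ws\sw}{2\pi}\,\frac{\sin^2(\sw t/2)}{(\sw t/2)^2},
\end{equation}
and Eq.~\eqref{iso} gives
\begin{equation}\label{compare}
\Gamma(t)\leq\frac23\,\Gamma_{\rm BO}\frac{\sin^4(\sw t/2)}{(\sw t/2)^4},\qquad
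P\leq\frac{8\pi}{9\sw}\Gamma_{\rm BO}.
\end{equation}
The mismatch at $t=0$ comes from the phases. Equation (7) of Ref.~\cite{BO} amounts to replacing $A$ by the average of its moduli, $4\pi G(\mt^2+\muu^2)/\ms$. With this replacement our formulas give exactly $\Gamma(0)=\Gamma_{\rm BO}$ (SM~\ref{sm:narrow}). But that average contains only $J=0$ and $J=2$, both of which are forbidden for the gravitons that fuse.

\vspace{.1cm}
\noindent{\bf Application to binary waveforms.}
A quasi-circular \textit{inspiral} radiates mainly in the $\ell=m=2$ mode, with $L_+=L_-$, $w_+\propto e^{2i\phi}\cos^4(\theta/2)$ and $w_-\propto e^{2i\phi}\sin^4(\theta/2)$. All the integrals are elementary (SM~\ref{sm:binary}), and
\begin{align}\label{inspiral}
\Gamma_{22}&=\frac{20\pi\,(334339-446712\ln2)}{1702701}\,G^2L^2\ws\nn\\
&\simeq0.91\,G^2L^2\ws .
\end{align}
This is $36\%$ of the maximum allowed by Eq.~\eqref{rate}.

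A \textit{merger} lasts about one period, and is not narrow-band. We model it by the $\ell=m=2$ member of the family \eqref{hopf}, with $dE/d\omega\propto\omega^6e^{-2\omega\tau}$ and mean graviton frequency $\bar\omega=3/\tau$. With no approximation on the bandwidth,
\begin{equation}\label{merger}
P=\frac{251}{5103}\,(GE\,\bar\omega)^2 .
\end{equation}
For $E=2M_\odot$ and $\bar\omega/2\pi=150$~Hz, the values adopted in Ref.~\cite{BO} for GW150914, this is $P\simeq4\times10^{-6}$ over the entire life of the wave.

As in Ref.~\cite{BO}, these numbers refer to the free wave that has the same outgoing waveform as the binary. The off-shell field near a real source also creates pairs, at lower order in the source strength \cite{Birula,Franchino}. That is a separate contribution, which we do not include.

\vspace{.1cm}
\noindent{\bf Stochastic backgrounds.}
In a homogeneous and stationary Gaussian state, the correlator in Eq.~\eqref{master} has two Wick contractions. One sets $k_1'=k_1$, so that $y=1$ and $\chi=0$. The other, present for linear polarization, sets $k_2'=k_1$ and drops out because $\kappa(0)=0$. For occupation numbers $n_\pm(\vk)$, define the stress tensors $T_\pm^{\mu\nu}=2\int\dk\,k^\mu k^\nu n_\pm$. Then
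\begin{equation}\label{sgwb}
\frac{dP}{dt\,dV}=\frac{8\pi G^2}{5}\,T_+^{\mu\nu}T_{-\mu\nu}.
\end{equation}
An isotropic background gives $32\pi G^2\rho_+\rho_-/15$. For $\rho_\pm=\rho_{\rm GW}/2$ this is the rate $8\pi G^2\rho_{\rm GW}^2/15$ of Ref.~\cite{BO}, as expected when the phases play no role.

\vspace{.1cm}
\noindent{\bf Fusion into other massless particles.}
The SM treats final helicities $\pm h$ with $h=0,\frac12,1$ together. For a Weyl fermion, the constants $(c_4^2,\kappa(1))=(1/63,1/5)$ become $(8/1575,1/20)$. For a complex scalar they become $(1/280,1/30)$, and half of that for a real one. Equations~\eqref{bound}, \eqref{boundE} and \eqref{merger} scale with the first constant, and Eqs.~\eqref{rate}, \eqref{iso} and \eqref{sgwb} with the second. The extremal waves are the same in all cases.

\vspace{.1cm}
\noindent{\bf Consequences for depletion and cosmological limits.}
Reference~\cite{BO} derives Eq.~\eqref{BOrate} for an interaction time of order $1/\sw$. Its depletion time, and its limits from spectral distortions, diffuse backgrounds and photofission, are then obtained by letting each wavefront radiate throughout its propagation. By Eq.~\eqref{compare}, a yield $\Gamma_{\rm BO}\,t$ exceeds the total yield of the state once $t>8\pi/9\sw$. Continuing it for a Hubble time $H^{-1}$ overestimates the vacuum yield by a factor of order $\sw/H$ or more. Those limits therefore do not follow from this process.

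Since each pair carries energy $2\ws$, Eq.~\eqref{rate} bounds the total fraction of its energy that a narrow-band wave loses to photons,
\begin{equation}\label{loss}
\frac{\Delta E}{E}\leq\frac{8\pi}{5}\left(\frac{\ws}{M_P}\right)^2GL_{\max},\qquad M_P=G^{-1/2}.
\end{equation}
A sub-Planckian wave with peak luminosity $GL_{\max}\lesssim1$ is thus not appreciably depleted over any distance.

\vspace{.1cm}
\noindent{\bf Discussion and outlook.}
We confirm the central observation of Ref.~\cite{BO}, that a generic GW creates photons in vacuum. Equation~\eqref{master} gives their number at order $G^2$ for every state. Equations~\eqref{bound} and \eqref{rate} give the optimal limits on the total yield and on the narrow-band rate. The first of these holds also for squeezed or entangled gravitons, which can exceed the coherent-state limit only through correlations between $\hat Q_+$ and $\hat Q_-$.

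We have not treated massive final states, stimulated emission in a medium, or higher orders in the strain. At those orders a wave of a single helicity need not remain stable. It would also be interesting to study waves refocused by a gravitational lens, whose gravitons cross again far from the source.

\onecolumngrid
\section*{Supplemental Material}
\setcounter{secnumdepth}{3}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHequation}{S\arabic{equation}}

\subsection{Partial waves and the bound, Eqs.~\eqref{pw} and \eqref{bound}}
\label{sm:pw}

Outside a set of zero measure, a pair of massless particles has timelike total momentum. A single absorbed graviton supplies a null momentum. One absorbed and one emitted graviton supply $k-k'$, with $(k-k')^2\leq0$. Hence, for any bandwidth, the only term of the $S$-matrix up to order $G$ that creates a pair is the one that absorbs two gravitons.

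For final helicities $\pm h$, with $h=0,\frac12,1$, the two gravitons must have opposite helicities, and the amplitude is \cite{Bending,AHH}
\begin{equation}\label{amph}
A=8\pi G\,\frac{\la23\ra^4[13]^{4-2h}[14]^{2h}}{\ms\,\mt\,\muu}
\end{equation}
up to a constant phase. For $h=0$ we take a complex scalar. The two initial particles are then distinguishable, as are the two final ones, and no symmetry factors arise. For a coherent state, the wave function of the created pair and its norm are
\begin{equation}
\Psi(k_3,k_4)=i\int\dk_1\dk_2\,(2\pi)^4\delta^{(4)}(k_1+k_2-k_3-k_4)\,A\,\psi(k_1,k_2),\qquad
P=\int\dk_3\dk_4\,|\Psi|^2 .
\end{equation}
For a general pure state $|\Phi\ra$, replace $\psi$ by the Fock vector $\hat a_-(\vk_2)\hat a_+(\vk_1)|\Phi\ra$, and moduli by norms. The steps below are unchanged, and mixed states follow by linearity.

We use the helicity expansion of Ref.~\cite{JW}, written in terms of the $U(2)$ action on a pair of spinors \cite{HM}. Regard $K$ as the positive matrix $\lambda_1\lambda_1^\dagger+\lambda_2\lambda_2^\dagger$, with $\det K=\ms$. The matrix with columns $\lambda_1,\lambda_2$ has the polar decomposition $(\lambda_1,\lambda_2)=K^{1/2}U$. We choose the common phase of the spinors so that $U\in SU(2)$. Then $U$ gives the orientation of the pair in the CM frame, and the two-body phase space is
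\begin{equation}\label{measure}
\dk_1\dk_2=\frac{d^4K}{(2\pi)^4}\frac{dU}{8\pi},
\end{equation}
with $dU$ the normalized Haar measure. Under $U\to U\,{\rm diag}(e^{i\alpha},e^{-i\alpha})$, the function $\psi$ is multiplied by $e^{8i\alpha}$. Its expansion in Wigner matrices is therefore
\begin{equation}\label{expand}
\psi=\sum_{J\geq4}\psi_J,\qquad\psi_J=\sum_M\psi_{JM}(K)\,D^J_{M,4}(U).
\end{equation}

Write likewise $(\lambda_3,\lambda_4)=K^{1/2}U'$ and $V=U^{-1}U'$. Then $\la23\ra=-V_{11}\la12\ra$, $[14]=V_{11}[12]$ and $[13]=-V_{12}[12]$. Define
\begin{equation}
p=4-2h,\qquad q=4+2h,\qquad n=J-4,\qquad x=|V_{12}|^2,\qquad y=|V_{11}|^2=1-x .
\end{equation}
Since $\mt=-x\ms$ and $\muu=-y\ms$, Eq.~\eqref{amph} becomes $A=8\pi G\,\ms\,V_{12}^pV_{11}^q/(xy)$, up to a sign. The relevant Wigner matrix is
\begin{equation}
D^J_{4,2h}(V)={\cal N}\,V_{12}^pV_{11}^q\,P_n^{(p,q)}(1-2x),\qquad
{\cal N}^2=\frac{n!\,(n+8)!}{(n+p)!\,(n+q)!},
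\end{equation}
with $P_n^{(p,q)}$ a Jacobi polynomial. The variable $x$ is uniformly distributed under the Haar measure, so
\begin{equation}
A=8\pi G\,\ms\sum_J(2J+1)\,c_JD^J_{4,2h}(V),\qquad
c_J={\cal N}\int_0^1dx\,x^py^qP_n^{(p,q)}(1-2x)\left(\frac1x+\frac1y\right).
\end{equation}
Rodrigues' formula and $n$ integrations by parts give
\begin{equation}\label{rodrigues}
\int_0^1dx\,x^py^qP_n^{(p,q)}(1-2x)\,g=\frac{(-1)^n}{n!}\int_0^1dx\,x^{p+n}y^{q+n}\,\partial_x^ng .
\end{equation}
The boundary terms vanish in every case in which we use this identity. In terms of the beta function, $c_J={\cal N}[B(p,q+n+1)+(-1)^nB(p+n+1,q)]$, and so
\begin{equation}\label{cgen}
c_J^2=\frac{n!}{(n+8)!}\left[(p-1)!^2\frac{(n+q)!}{(n+p)!}+(q-1)!^2\frac{(n+p)!}{(n+q)!}+2(-1)^n(p-1)!\,(q-1)!\right].
\end{equation}
For photons, $(p,q)=(2,6)$, this is Eq.~\eqref{cJ}. Schur orthogonality now gives
\begin{equation}
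\Psi=iG\,\ms\sum_{J,M}c_J\,\psi_{JM}(K)\,D^J_{M,2h}(U'),
\end{equation}
whose squared norm is Eq.~\eqref{pw}.

It remains to find the largest coefficient. Parseval's identity for $A$ gives
\begin{equation}\label{parseval}
\sum_J(2J+1)c_J^2=B(p-1,q-1)=\frac15,\ \frac1{20},\ \frac1{30}\qquad\text{for}\quad h=1,\ \tfrac12,\ 0,
\end{equation}
while $c_4^2=1/63$, $8/1575$, $1/280$. Subtracting $9c_4^2$ leaves $2/35$, $3/700$, $1/840$. Each $c_J^2$ with $J\geq5$ is at most $1/11$ of this remainder, which is strictly less than $c_4^2$ in all three cases. Hence
\begin{equation}
P\leq G^2c_4^2\int\dk_1\dk_2\,\ms^2|\psi|^2 .
\end{equation}
This is Eq.~\eqref{bound}. When the right-hand side is finite, equality holds if and only if $\psi=\psi_4$.

\subsection{Summation of the kernel, Eq.~\eqref{master}}
\label{sm:kernel}

Now let $U'$ describe a second graviton pair $1',2'$. By Schur orthogonality, Eq.~\eqref{pw} can be written as
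\begin{equation}\label{quad}
P=G^2\int\frac{d^4K}{(2\pi)^4}\frac{\ms^2}{8\pi}\int dU\,dU'\,\psi(K,U')^*\,\psi(K,U)\sum_J(2J+1)\,c_J^2D^J_{44}(V).
\end{equation}
The series converges uniformly, by Eq.~\eqref{parseval}. Since $\la21'\ra[12']=-\ms V_{11}^2$, we have $D^J_{44}(V)=e^{i\chi}y^4P_n^{(0,8)}(1-2x)$. Using Eq.~\eqref{measure} for both pairs, Eq.~\eqref{master} follows if the series equals $e^{i\chi}\kappa(y)$, with
\begin{equation}\label{kappah}
\kappa(y)=y^3\int_0^1\frac{\rho(z)\,dz}{1-zy},\qquad\rho(z)=z^{p-1}(1-z)^{q-1}+z^{q-1}(1-z)^{p-1}.
\end{equation}
The functions $y^4P_n^{(0,8)}(1-2x)$ form a complete orthogonal set on $[0,1]$, with squared norms $1/(2J+1)$. It therefore suffices to show that $c_J^2$ equals
\begin{equation}\label{project}
\int_0^1dx\,y^4P_n^{(0,8)}(1-2x)\,\kappa(y)=\int_0^1dz\,\rho(z)\int_0^1dx\,y^8P_n^{(0,8)}(1-2x)\left[\frac1y+\frac{z}{1-zy}\right].
\end{equation}

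Apply Eq.~\eqref{rodrigues} with indices $(0,8)$. The term $1/y$ gives $2(-1)^nB(p,q)B(n+1,8)$, which is the last term of Eq.~\eqref{cgen}. In the other term, take the first summand of $\rho$ and expand in powers of $zy$. Because $p+q=8$, the series reduces to a ${}_2F_1$ at unit argument, which Gauss's theorem evaluates:
\begin{align}
\int_0^1\!dz\,z^{p+n}(1-z)^{q-1}\!\int_0^1\!dy\,\frac{(1-y)^ny^{n+8}}{(1-zy)^{n+1}}
&=B(p+n+1,q)\,B(n+1,n+9)\;{}_2F_1(n+1,p+n+1;2n+10;1)\nn\\
&=\frac{n!}{(n+8)!}\,(q-1)!^2\,\frac{(n+p)!}{(n+q)!}.
\end{align}
This is the second term of Eq.~\eqref{cgen}. The other summand of $\rho$ gives the first term, by $p\leftrightarrow q$. This proves Eq.~\eqref{kappah}, and with it $0\leq\kappa(y)\leq\kappa(1)\,y^3$ for the three values of $h$.

\subsection{The extremal coherent states, Eq.~\eqref{hopf}}
\label{sm:ext}

By Eq.~\eqref{expand}, $\psi$ has weight $4$ under right multiplication of $U$ by $SU(2)$. Thus $\psi=\psi_4$ if and only if $\psi$ is annihilated by the raising operator of this action,
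\begin{equation}
{\cal E}=\lambda_1^A\frac{\partial}{\partial\lambda_2^A}-\lambda_2^{A*}\frac{\partial}{\partial\lambda_1^{A*}},\qquad A=1,2 .
\end{equation}
The measure $\dk$ is proportional to the Lebesgue measure on $\mathbb C^2$, so $f_\pm\in L^2(\mathbb C^2)$. We take derivatives in the sense of distributions, and assume no smoothness. For $\psi=f_+(\lambda_1)f_-(\lambda_2)$, the condition ${\cal E}\psi=0$ reads
\begin{equation}\label{separate}
(\lambda^Af_+)\otimes(\partial_Af_-)=(\bar\partial_Bf_+)\otimes(\lambda^{B*}f_-),
\end{equation}
where $\bar\partial_B=\partial/\partial\lambda^{B*}$.

As $f_-\neq0$, the two functions $\lambda^{B*}f_-$ are linearly independent. Pair the second factor of Eq.~\eqref{separate} with test functions dual to them. This gives a constant matrix ${\sf Z}$ such that $\bar\partial_Bf_+=-{\sf Z}_{BA}\lambda^Af_+$. Substituting back, and using the independence of the two functions $\lambda^Af_+$, gives $\partial_Af_-=-\lambda^{B*}{\sf Z}_{BA}f_-$ with the same matrix.

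It follows that $e^{\lambda^\dagger{\sf Z}\lambda}f_+$ satisfies the Cauchy--Riemann equations on $\mathbb C^2$, and so is an entire function. It is multiplied by $e^{4i\alpha}$ under $\lambda\to e^{i\alpha}\lambda$, so its Taylor series has only quartic terms. In the same way, $e^{\lambda^\dagger{\sf Z}\lambda}f_-$ is a homogeneous quartic polynomial in $\lambda^*$.

The exponent is linear in $k$, and we write it as $\lambda^\dagger{\sf Z}\lambda=Z\cdot k$. The profiles are normalizable if and only if the Hermitian part of ${\sf Z}$ is positive definite, that is, ${\rm Re}\,Z$ is timelike and future directed. This gives Eq.~\eqref{hopf}. Conversely, those profiles have $\psi=R_+(\lambda_1)R_-(\lambda_2^*)e^{-Z\cdot K}$, and ${\cal E}$ annihilates each of the three factors.

\subsection{Narrow-band limit and the optimal rate, Eq.~\eqref{rate}}
\label{sm:narrow}

\textit{The limit.} Take $f_\pm=\sw^{-1}\sqrt{2\pi/\omega}\;W_\pm\big((\omega-\ws)/\sw,\vn\big)$, where $W_\pm$ are fixed, bounded, almost everywhere continuous, and compactly supported in their first argument. This includes the top hat.

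In Eq.~\eqref{quad}, describe the direction of $\vk_1$ in the CM frame by a polar angle $\theta_*$ and an azimuth $\phi$ about $\vK$. From $2\omega_1=K^0+|\vK|\cos\theta_*$ we get $dU\to d\omega_1d\phi/(2\pi|\vK|)$, and similarly for the primed pair. The two factors $1/|\vK|$ cancel the Jacobian of $d^3K$. Thus, exactly,
\begin{equation}
P=\frac{G^2}{2(2\pi)^4}\int dK^0d\omega_1d\omega_1'\int d|\vK|\;\Big\la\ms^2e^{i\chi}\kappa(y)\,f_+(\vk_1)f_-(\vk_2)f_+^*(\vk_1')f_-^*(\vk_2')\Big\ra_{\hat\vK,\phi,\phi'} .
\end{equation}
Shift and rescale the three frequencies by $\sw$. The integrand of $\sw P$ is then uniformly bounded on a bounded domain, so dominated convergence applies as $\sw\to0$. In the limit, $\theta_*,\theta_*'\to\pi/2$, the variable $\xi_1=|\vK|/2\ws$ ranges over $[0,1]$, and $\ms=4\ws^2(1-\xi_1^2)$. By Plancherel's theorem, the frequency integrals give $(2\pi)^5\ws^{-2}\int dt\,w_+w_-w_+^*w_-^*$. Therefore $P=\int dt\,\Gamma(t)+o(1/\sw)$, where the first term scales as $1/\sw$ and
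\begin{equation}\label{Gamma}
\Gamma(t)=32\pi G^2\ws^3\,\Big\la(1-\xi_1^2)^2\,e^{i\chi}\kappa(y)\,w_+(t,\vn_1)\,w_-(t,\vn_2)\,w_+^*(t,\vn_1')\,w_-^*(t,\vn_2')\Big\ra .
\end{equation}
The average is now uniform over $\xi_1$, $\hat\vK$, $\phi$ and $\phi'$.

\vspace{.1cm}
\textit{The bound.} The four directions are the vertices of a rectangle inscribed in the unit sphere. We exploit its symmetry, as Foschi did in the restriction problem for the sphere \cite{Foschi2}. Let $\Theta\in[0,\pi]$ be the angle between the two azimuths, and set $(\xi_2,\xi_3)=\sqrt{1-\xi_1^2}\,(\sin\frac\Theta2,\cos\frac\Theta2)$. In a suitable orthonormal frame,
\begin{equation}
\vn_1=(\xi_1,\xi_2,\xi_3),\quad\vn_2=(\xi_1,-\xi_2,-\xi_3),\quad\vn_1'=(\xi_1,-\xi_2,\xi_3),\quad\vn_2'=(\xi_1,\xi_2,-\xi_3),
\end{equation}
and $y=\cos^2\frac\Theta2=\xi_3^2/(1-\xi_1^2)$. Since $\xi_1$ and $\Theta$ are uniform, the point $(\xi_1,\xi_2,\xi_3)$ is uniform on an octant of the sphere. Hence $\xi_3$ is also uniform on $[0,1]$.

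The pair $(\vn_1,\vn_2')$ has a rotation-invariant distribution, with opening angle given by $\sin(\vartheta/2)=\xi_3$. For two independent uniform directions, $\sin(\vartheta/2)$ has density $2\sin(\vartheta/2)$. For any function $g$ we thus have
\begin{equation}\label{marginal}
\big\la g(\vn_1,\vn_2')\big\ra=\big\la g(\vn_1',\vn_2)\big\ra=\int\frac{d\Omega}{4\pi}\frac{d\Omega'}{4\pi}\,\frac{g(\vn,\vn')}{2\sin(\vartheta/2)} .
\end{equation}
In Eq.~\eqref{Gamma} we now use $\kappa(y)\leq\kappa(1)\,y^2$ and the arithmetic--geometric mean inequality:
\begin{align}
(1-\xi_1^2)^2\kappa(y)&\leq\kappa(1)\,\xi_3^4,\label{w1}\\
|w_+(\vn_1)w_-(\vn_2)w_+(\vn_1')w_-(\vn_2')|&\leq\tfrac12|w_+(\vn_1)w_-(\vn_2')|^2+\tfrac12|w_+(\vn_1')w_-(\vn_2)|^2 .
\end{align}
With Eq.~\eqref{marginal}, this gives
\begin{equation}
\Gamma\leq16\pi\,\kappa(1)\,G^2\ws\int dL_+(\vn)\,dL_-(\vn')\,\sin^3\frac\vartheta2 ,
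\end{equation}
which is the first line of Eq.~\eqref{rate}. The second follows from $L_+L_-\leq L^2/4$.

\vspace{.1cm}
\textit{Optimality.} Take $w_\pm=C\,e^{\pm\gamma n_z}$, with $C$ fixed by $L$. Choose the spinor phases to be continuous except at the south pole for helicity $+2$, and except at the north pole for helicity $-2$. Since $\vn_1-\vn_2'=\vn_1'-\vn_2$, the product of the four profiles in Eq.~\eqref{Gamma} equals $|w_+(\vn_1)w_-(\vn_2')|^2$.

As $\gamma\to\infty$, this weight concentrates at $\vn_1=-\vn_2'=\hat{\boldsymbol z}$. There $\xi_3\to1$, which forces $\vn_1'\to\vn_1$ and $\vn_2\to\vn_2'$, so that $\xi_1\to0$, $y\to1$ and $\chi\to0$. The remaining factor $(1-\xi_1^2)^2e^{i\chi}\kappa(y)/(2\xi_3)$ is bounded, by Eq.~\eqref{w1}, and tends to $\kappa(1)/2$. Hence $\Gamma\to4\pi\kappa(1)G^2L^2\ws$.

\vspace{.1cm}
\textit{Recovery of Eq.~\eqref{BOrate}.} The prescription of Ref.~\cite{BO} replaces $A$ by $8\pi G\,\ms\,m$, with $m=(1+\cos^2\theta_{\rm sc})/4$ and $\theta_{\rm sc}$ the CM scattering angle. It also takes $w_+=w_-$ independent of direction. In Eq.~\eqref{Gamma}, the factor $e^{i\chi}\kappa$ is then replaced by the average of $m\,m'$ over the photon direction.

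Averaging $m$ over $\phi$ gives $(1+\frac12\sin^2\theta_\gamma)/4$, where $\theta_\gamma$ is the CM angle between the photon and $\vK$. Its mean square is $9/80$, while $\la(1-\xi_1^2)^2\ra=8/15$. The resulting rate is
\begin{equation}
32\pi\cdot\frac9{80}\cdot\frac8{15}\,G^2\ws\frac{L^2}4=\frac{12\pi}{25}G^2L^2\ws .
\end{equation}
At the peak luminosity $L=N\ws\sw/2\pi$ this is Eq.~\eqref{BOrate}. It is $3/2$ times the bound \eqref{iso}.

\subsection{Integrations for the $\ell=m=2$ mode, Eqs.~\eqref{inspiral} and \eqref{merger}}
\label{sm:binary}

\textit{Inspiral.} Take the polar axis along $\vK$, and use Eq.~\eqref{spinor} with $\alpha=0$. The four directions in Eq.~\eqref{Gamma} have the same polar angle, with $\sin\theta=S\equiv\sqrt{1-\xi_1^2}$. All brackets are then imaginary, so $\chi=0$. The orbital axis is described by a unit spinor $(\zeta,\eta)$, which is uniformly distributed after averaging over $\hat\vK$. With $\hat\lambda=\lambda/\sqrt{2\omega}$, and up to constant phases,
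\begin{equation}
w_+=\sqrt{\frac{5L}{2\ws}}\,\big(\zeta\hat\lambda^1+\eta\hat\lambda^2\big)^4,\qquad
w_-=\sqrt{\frac{5L}{2\ws}}\,\big(\zeta\hat\lambda^{2*}-\eta\hat\lambda^{1*}\big)^4 .
\end{equation}
The azimuths of $\vn_1$ and $\vn_2$ are $\phi$ and $\phi+\pi$, so
\begin{equation}
w_+(\vn_1)w_-(\vn_2)=\frac{5L}{2\ws}\Big[\zeta\eta+\frac S2\big(\zeta^2e^{i\phi}+\eta^2e^{-i\phi}\big)\Big]^4
=\frac{5L}{2\ws}\sum_{M=-4}^4F_M\,\zeta^{4+M}\eta^{4-M}e^{iM\phi}.
\end{equation}
Here $F_M=F_{-M}$ are the Fourier coefficients of $(1+S\cos\phi)^4$:
\begin{equation}
F_0=1+3S^2+\tfrac38S^4,\quad F_1=2S+\tfrac32S^3,\quad F_2=\tfrac32S^2+\tfrac14S^4,\quad F_3=\tfrac12S^3,\quad F_4=\tfrac1{16}S^4 .
\end{equation}
The monomials $\zeta^{4+M}\eta^{4-M}$ are orthogonal, with mean squared modulus $(4+M)!\,(4-M)!/9!$. The integrals $I_M=\int_0^1d\xi_1\,S^4F_M^2$ are
\begin{equation}
45045\,(I_0,\dots,I_4)=(365640,\ 229632,\ 54624,\ 4160,\ 60).
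\end{equation}
Expressing $\cos M\Theta$ in terms of $y=\cos^2(\Theta/2)$, Eq.~\eqref{Gamma} becomes
\begin{align}\label{G22}
\frac{\Gamma_{22}}{G^2L^2\ws}&=200\pi\sum_{M=-4}^4\frac{(4+M)!\,(4-M)!}{9!}\,I_M\,\la\kappa\cos M\Theta\ra_\Theta\nn\\
&=\frac{160\pi}{567567}\big(7\kappa_0+120\kappa_1+864\kappa_2+4480\kappa_3+26880\kappa_4\big),
\end{align}
where $\kappa_j=\la y^j\kappa(y)\ra_\Theta$. From $\la y^r\ra_\Theta=4^{-r}\binom{2r}{r}$ and Eq.~\eqref{kappah},
\begin{equation}
\kappa_j=\int_0^1dz\,\frac{\rho(z)}{z^{j+3}}\left[\frac1{\sqrt{1-z}}-\sum_{r=0}^{j+2}\binom{2r}{r}\Big(\frac z4\Big)^r\right].
\end{equation}
The substitution $z=1-v^2$ makes the integrands rational. For photons,
\begin{gather}
\kappa_0=\frac{1055}{168}-9\ln2,\qquad\kappa_1=\frac{63}4\ln2-\frac{2611}{240},\qquad\kappa_2=\frac{1169}{128}-\frac{105}8\ln2,\nn\\
\kappa_3=\frac{443}{64}\ln2-\frac{36593}{7680},\qquad\kappa_4=\frac{1637}{1536}-\frac{191}{128}\ln2 .
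\end{gather}
The parenthesis in Eq.~\eqref{G22} equals $334339/24-18613\ln2$, which gives Eq.~\eqref{inspiral}.

\vspace{.1cm}
\textit{Merger.} Take $f_+=C(\lambda^1)^4e^{-\omega\tau}$ and $f_-=C(\lambda^{2*})^4e^{-\omega\tau}$, which saturate Eq.~\eqref{bound}. The number spectrum is proportional to $\omega^5e^{-2\omega\tau}$, so $\bar\omega=3/\tau$ and $\la\omega^2\ra=7\bar\omega^2/6$. The angular distributions $5\cos^8(\theta/2)$ and $5\sin^8(\theta/2)$ have $\la n_z\ra=\pm2/3$, $\la n_z^2\ra=11/21$ and $\la n_x^2\ra=\la n_y^2\ra=5/21$. Hence
\begin{equation}
\big\la(1-\vn_1\cdot\vn_2)^2\big\ra=1+\frac89+\frac{171}{441}=\frac{1004}{441}.
\end{equation}
With $N_\pm=E/2\bar\omega$, we obtain
\begin{equation}
P=\frac{4G^2}{63}\left(\frac{E}{2\bar\omega}\right)^2\left(\frac{7\bar\omega^2}6\right)^2\frac{1004}{441}=\frac{251}{5103}\,(GE\bar\omega)^2 .
\end{equation}

\end{document}
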